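\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Sums of $n+3$ powers]{The general Hodge conjecture for hypersurfaces
defined by $n+3$ powers of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodge theory predicts that the middle cohomology of a smooth hypersurface of
degree $d$ in $\bP^n$ is supported in codimension $c=\lfloor n/d\rfloor$, and
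that its rational Chow groups are trivial in dimensions less than $c$. We
prove both statements, for all $d$ and $n$, when the equation is a sum of
$n+3$ powers of linear forms or a limit of such sums. The primitive cohomology
is the Abel--Jacobi image of a family of $c$-planes, which we construct from
rational functions of one variable. For the very general such hypersurface we
deduce the full general Hodge conjecture. The case of a general equation
remains open.
\end{abstract}
\maketitle

\section*{Introduction}

Clemens and Griffiths \cite{CG} recovered the middle cohomology of a cubic
threefold from its lines. Izadi \cite{I} did the same for a smooth cubic
$X\subset\bP^n$ of higher dimension. She used the $(n-3)$-dimensional variety
of lines meeting a fixed line, proved that its Abel--Jacobi map is onto, and
identified the primitive cohomology of $X$ with a Prym Hodge structure. As she
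points out, this is a geometric proof of the general Hodge conjecture for $X$
in coniveau one.

One expects much more than coniveau one. Let $X\subset\bP^n$ be a smooth
hypersurface of degree $d\geq 3$, and put
\[
c=\lfloor n/d\rfloor .
\]
By Griffiths' residue calculus, the primitive cohomology $H^{n-1}(X,\bQ)^0$
has level exactly $n-1-2c$. Grothendieck's form of the general Hodge
conjecture \cite{G} therefore predicts that it is supported in codimension
$c$. The companion conjecture on cycles, which goes back to Hartshorne, Nori
and Paranjape (see \cite{P,ELV}), predicts that $\CH_l(X)_\bQ=\bQ$ for $l<c$.
Voisin \cite{V3} studies the relation between the two.

Both statements hold for $c=1$. For general $d$ they are open already when
$c=2$ (see \cite{V2}). The known general results, due to Lewis \cite{L},
Esnault, Levine and Viehweg \cite{ELV}, and Otwinowska \cite{O}, use linear
subspaces whose existence follows from a count of constants. For fixed $d$ they
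reach a coniveau of order $n^{1/(d-1)}$, and not $n/d$. For example, the
variety of $c$-planes in a general $X$ has the necessary dimension only when
\[
(c+1)(n-c)-\binom{c+d}{d}\ \geq\ n-1-2c .
\]
For cubics this first fails at $n=18$, and it fails for all $n\geq24$. For
$d\geq5$ it fails at $n=2d$. Beyond this range, Voisin \cite{V1} obtained
hypersurfaces with the predicted Chow groups by adding forms in disjoint sets
of variables.

We treat a family of equations which in general do not split in this way. Say
that a form of degree $d$ has \emph{border rank at most $R$} if it is a limit
of sums $l_1^d+\cdots+l_R^d$ of powers of linear forms. The Fermat equation in
$\bP^n$ is such a sum with $R=n+1$, and Sylvester's pentahedral equation of a
cubic surface is one with $R=n+2$. Our main result concerns $R=n+3$.

\begin{introtheorem}\label{main}
Let $X\subset\bP^n$ be a smooth hypersurface of degree $d$, with
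$3\leq d\leq n$, whose equation has border rank at most $n+3$. Put
$c=\lfloor n/d\rfloor$.
\begin{enumerate}
\item There is a family of $c$-planes in $X$, parametrized by a smooth
projective variety $S$ of dimension $n-1-2c$, such that the image of the
Abel--Jacobi map
\[
\psi:H^{n-1-2c}(S,\bQ)\lra H^{n-1}(X,\bQ)
\]
contains $H^{n-1}(X,\bQ)^0$. In particular, $H^{n-1}(X,\bQ)$ is supported in
codimension $c$.
\item We have $\CH_l(X)_\bQ=\bQ$ for $l<c$, and the cycle class map is
injective on $\CH^j(X)_\bQ$ for $j\leq c$.
\end{enumerate}
\end{introtheorem}

The codimension in (1) is the largest that Hodge theory allows. When the $n+3$
linear forms are very general, the transpose $\varphi$ of $\psi$ satisfies
\[
\varphi(x)\cdot\varphi(y)=(-1)^c\,m\;x\cdot y
\]
for primitive classes $x,y$ and an integer $m>0$ (Corollary \ref{similitude}).
This is the analogue in coniveau $c$ of the factor $-2$ in the Prym
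construction of \cite{I}.

Write $GHC(X,i,p)$ for the statement that every rational Hodge substructure of
$H^i(X,\bQ)$ of level at most $i-2p$ is supported in codimension $p$.

\begin{introtheorem}\label{ghc}
Let $n\geq3$ and $d\geq3$, and let $X\subset\bP^n$ be defined by
$l_1^d+\cdots+l_{n+3}^d$, where the linear forms $l_i$ are very general. Then
$GHC(X,i,p)$ holds for all $i$ and $p$.
\end{introtheorem}

The new geometric input is the following.

\begin{introtheorem}\label{cover}
Let $d\geq2$, $k\geq1$ and $R\geq dk+3$. Every hyperplane section of the Fermat
hypersurface of degree $d$ in $\bP^{R-1}$ is a union of $k$-planes.
\end{introtheorem}

Thus there are smooth hypersurfaces of dimension $dk$ covered by $k$-planes.
For $d\geq 3$ there are none of smaller dimension (Remark \ref{optimal}). By
contrast, for fixed $d$ a general hypersurface must have dimension of order
$k^{d-1}$ before it contains a single $k$-plane.

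These theorems fall short of the conjectures for a general hypersurface. Our
family has at most $2n+2$ moduli, and Remark \ref{limit} explains why the
method stops being sharp at $n+3$ powers. For larger border rank it gives the
weaker bound of Theorem \ref{general}.

In Section 1 we attach a linear subspace to a configuration of points on a
line. The identities involved are Euler's partial fraction identities; points
on a line were also used by Terasoma \cite{T} to study complete intersections
of Fermat type. In Section 2 we prove Theorem \ref{cover} by a tangent space
computation, which ends with the positivity of a graph Laplacian. In Section 3
we pass from a hypersurface covered by $k$-planes to its hyperplane sections.
That principle is due to Otwinowska \cite{O}. We prove it with the standard
Cayley trick, because we need an explicit formula for the diagonal. In Section
4 we prove Theorems \ref{main} and \ref{ghc}.

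\section*{Notation and Conventions}

We work over $\bC$. From now on, Chow groups and cohomology groups have
rational coefficients. Parameter varieties such as $S$ need not be connected.
A $k$-plane is a linear subspace of projective dimension $k$, and $F_k(X)$ is
the scheme of $k$-planes in $X$. For a vector bundle $\cE$, we write
$\bP(\cE)$ for the bundle of lines in $\cE$.

The letter $h$ denotes the hyperplane class and its pull-backs. For a smooth
hypersurface $X\subset\bP^n$, the primitive cohomology $H^{n-1}(X)^0$ is the
kernel of multiplication by $h$. We use refined Gysin maps as in
\cite[Chapter 6]{F}.

\section{Linear spaces attached to points on a line}

Fix $d\geq2$, $k\geq1$ and $R\geq dk+3$. Let $E\subset\bC^R$ be the hyperplane
of vectors whose coordinates add up to zero. For $(a,b)\in E\times E$ put
\[
Y_{a,b}=\Big\{\sum_i a_ix_i^d=\sum_i b_ix_i=0\Big\}\subset\bP^{R-1}.
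\]
This variety contains the point $o=(1:\cdots:1)$.

Let $p_1,\dots,p_R,q_1,\dots,q_k$ be distinct complex numbers. Consider the
following $k(d+1)$ equations, where $1\leq j\leq k$ and $1\leq\nu\leq d$:
\begin{equation}\label{system}
\sum_{i=1}^R\frac{a_i}{(p_i-q_j)^\nu}=0,\qquad
\sum_{i=1}^R\frac{b_i}{p_i-q_j}=0 .
\end{equation}

\begin{lemma}\label{planes}
If \eqref{system} holds, then $Y_{a,b}$ contains a $k$-plane through $o$.
\end{lemma}

\begin{proof}
Let $U$ be the space of rational functions spanned by $1$ and the
$(t-q_j)^{-1}$. A nonzero $w\in U$ has at most $k$ zeros. Hence
$w\mapsto(w(p_1),\dots,w(p_R))$ embeds $\bP(U)$ as a $k$-plane through $o$.

For $w\in U$ we have $\sum b_iw(p_i)=0$. The function $w^d$ is regular at
infinity and has poles of order at most $d$ at the $q_j$. It is therefore a
linear combination of $1$ and the $(t-q_j)^{-\nu}$ with $\nu\leq d$. So
$\sum a_iw(p_i)^d=0$ as well.
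\end{proof}

For given $p$ and $q$ it is easy to solve \eqref{system} for $a$ and $b$. Put
\[
\Pi(t)=\prod_{i=1}^R(t-p_i),\qquad u(t)=\prod_{j=1}^k(t-q_j).
\]

\begin{lemma}\label{residues}
Let $A$ and $B$ be polynomials with $\deg A\leq R-2-dk$ and
$\deg B\leq R-2-k$. Let $a_i$ and $b_i$ be the residues at $p_i$ of
\[
\alpha=\frac{Au^d}{\Pi}\qquad\text{and}\qquad\beta=\frac{Bu}{\Pi}.
\]
Then $(a,b)\in E\times E$, and \eqref{system} holds.
\end{lemma}

\begin{proof}
We have $\alpha=O(t^{-2})$ at infinity. Hence $\alpha=\sum a_i/(t-p_i)$ and
$\sum a_i=0$. The equations for $a$ in \eqref{system} say that $\alpha$
vanishes to order at least $d$ at each $q_j$, which it does. The same argument
applies to $\beta$.
\end{proof}

\section{Covering a hyperplane section of the Fermat hypersurface}

We now reverse the roles of the unknowns.

\begin{proposition}\label{solve}
For all $(a,b)$ in a nonempty analytic open subset of $E\times E$, there are
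distinct numbers $p_1,\dots,p_R,q_1,\dots,q_k$ satisfying \eqref{system}.
\end{proposition}

\begin{proof}
By the implicit function theorem, it suffices to find one solution $(a,b,p,q)$
at which the Jacobian matrix of \eqref{system} with respect to $(p,q)$ has
rank $k(d+1)$.

Choose distinct \emph{real} numbers $p_1,\dots,p_R,q_1,\dots,q_k,e$. For a
number $\epsilon\neq0$ put
\[
A=t-e,\qquad B=u^{d-2}\big((t-e)u'+\epsilon\big).
\]
Since $R\geq dk+3$ and $\deg B=(d-1)k$, Lemma \ref{residues} applies and gives
a solution $(a,b,p,q)$. For this solution
\begin{equation}\label{ratio}
\frac{\beta}{\alpha}=\frac{u'}{u}+\frac{\epsilon}{(t-e)u}.
\end{equation}
We show that the rows of the Jacobian matrix are independent for small
$\epsilon\neq0$.

A linear combination of the left-hand sides of \eqref{system} has the form
\[
G=\sum_i\big(a_ig(p_i)+b_iw(p_i)\big),\qquad
g=\sum_jg_j,\quad w=\sum_jw_j .
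\]
Here $g_j$ is a polynomial of degree at most $d$ in $(t-q_j)^{-1}$ without
constant term, and $w_j=\lambda_j/(t-q_j)$. Suppose that all derivatives of
$G$ with respect to $p$ and $q$ vanish. This means that
\begin{align}
a_ig'(p_i)+b_iw'(p_i)&=0\qquad(1\leq i\leq R),\label{dp}\\
\sum_i\big(a_ig_j'(p_i)+b_iw_j'(p_i)\big)&=0\qquad(1\leq j\leq k).\label{dq}
\end{align}
We must prove that $g=w=0$.

We first claim that
\begin{equation}\label{ode}
\alpha g'+\beta w'=0 .
\end{equation}
The left-hand side vanishes at infinity, and by \eqref{dp} it has no pole at
any $p_i$. Its polar part at $q_j$ is that of $\alpha g_j'+\beta w_j'$. This
last function has at most a simple pole at $q_j$, because $\alpha$ vanishes
there to order $d$ and $\beta$ to order at least one. It is $O(t^{-4})$ at
infinity, and its other poles are among the $p_i$, where its residues add up to
zero by \eqref{dq}. So its residue at $q_j$ is zero. The left-hand side of
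\eqref{ode} thus has no poles, which proves the claim.

It follows that $(\beta/\alpha)w'=-g'$ has no residues and is regular at $e$.
By \eqref{ratio}, the function $\beta/\alpha$ has a pole at $e$, so $w'(e)=0$.
Hence $(\lambda_1,\dots,\lambda_k)$ lies in the kernel of the linear map
$L_\epsilon:\bC^k\to\bC^{k+1}$ whose components are
\[
w'(e)\qquad\text{and}\qquad
\Res_{t=q_j}\Big(\frac{u'}{u}+\frac{\epsilon}{(t-e)u}\Big)w'
\quad(1\leq j\leq k).
\]
This map is defined for all $\epsilon$ and depends continuously on it.

The map $L_0$ is injective. Indeed, from $u'/u=\sum_l(t-q_l)^{-1}$ we get
\[
\Res_{t=q_j}\frac{u'}{u}\,w'=\sum_{l\neq j}
\frac{\lambda_j-\lambda_l}{(q_j-q_l)^2}.
\]
Suppose that these numbers vanish. Multiplying by $\overline{\lambda_j}$ and
adding over $j$ gives
\[
\sum_{j<l}\frac{|\lambda_j-\lambda_l|^2}{(q_j-q_l)^2}=0 .
\]
The $q_j$ are real, so all the $\lambda_j$ have a common value $\lambda$. Then
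$w'(e)=-\lambda\sum_j(e-q_j)^{-2}$, which vanishes only if $\lambda=0$.

Therefore $L_\epsilon$ is injective for small $\epsilon$. For small
$\epsilon\neq0$ we conclude that $w=0$. Now \eqref{ode} gives $g'=0$, and $g=0$
because $g$ vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $I$ be the variety of pairs $(y,H)$, where $y$ is a point of the Fermat
hypersurface and $H$ is a hyperplane through $y$. It is irreducible. Let
$I'\subset I$ be the set of pairs for which the section by $H$ contains a
$k$-plane through $y$. This set is Zariski closed, since the Grassmannian is
complete.

Suppose that all coordinates of $y$ are nonzero, and let $\sum\eta_ix_i=0$ be
an equation of $H$. The substitution $x_i\mapsto y_ix_i$ identifies the
hyperplane section with $Y_{a,b}$, and $y$ with $o$, where
\[
a_i=y_i^d,\qquad b_i=\eta_iy_i .
\]
Every $(a,b)\in E\times E$ with all $a_i\neq0$ and $b\neq 0$ arises in this
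way. By Lemma \ref{planes} and Proposition \ref{solve}, the set $I'$ contains a
nonempty analytic open subset of $I$. Hence $I'=I$.
\end{proof}

\section{The variety $S$ of $k$-planes in a hyperplane section}

In this section $Y\subset\bP^{n+1}$ is any smooth hypersurface of degree $d$
and dimension $n\geq3$ which is covered by $k$-planes, where $k\geq1$.

Take a component of $F_k(Y)$ whose planes cover $Y$. Cut it by general
hyperplanes until its dimension is $n-k$, and desingularize. We obtain a smooth
projective variety $F$, a vector bundle $\cE$ of rank $k+1$ on $F$, and
morphisms
\[
F\stackrel{\pi}{\longleftarrow}P=\bP(\cE)\stackrel{\rho}{\lra}Y .
\]
Here $\rho$ is generically finite, of some degree $m>0$.

\begin{lemma}\label{chowY}
For $l<k$, the group $\CH_l(Y)$ is spanned by $h^{n-l}$.
\end{lemma}

\begin{proof}
Let $\gamma\in\CH_l(Y)$. By the projective bundle formula,
\[
\rho^*\gamma=\sum_{j=0}^kh^j\cdot\pi^*\gamma_j,\qquad
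\gamma_j\in\CH_{l+j-k}(F).
\]
As $l<k$, we have $\gamma_0=0$. Hence $m\gamma=\rho_*\rho^*\gamma=h\cdot\gamma'$
for some $\gamma'\in\CH_{l+1}(Y)$. If $\kappa:Y\to\bP^{n+1}$ is the inclusion,
then $dh\cdot\gamma'=\kappa^*\kappa_*\gamma'$ is a multiple of $h^{n-l}$.
\end{proof}

Let $i:X\to Y$ be a general hyperplane section. The equation of the hyperplane
gives a section $s$ of $\cE^\vee$, and such sections generate $\cE^\vee$. The
zero locus $S\subset F$ of $s$ parametrizes the planes of our family which lie
in $X$. By Bertini's theorem, $X$ and $P_X=\rho^{-1}(X)$ are smooth of
dimension $n-1$, and $S$ is empty or smooth of dimension $n-1-2k$.

Put $P_S=\pi^{-1}(S)\subset P_X$. The family $P_S$ defines the Abel--Jacobi map
and its transpose,
\begin{align*}
\psi=\rho_*\pi^*&:H^{n-1-2k}(S)\lra H^{n-1}(X),\\
\varphi=\pi_*\rho^*&:H^{n-1}(X)\lra H^{n-1-2k}(S).
\end{align*}
Let $\Gamma_S\in\CH_{n-1}(X\times X)$ be the push-forward of
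$[P_S\times_SP_S]$. It acts on $H^{n-1}(X)$ as $\psi\circ\varphi$.

\begin{proposition}\label{diagonal}
There is a class $\Xi\in\CH_{n+1}(Y\times Y)$ such that
\[
m\,\Delta_X=(i\times i)^*\Xi+(-1)^k\,\Gamma_S
\]
in $\CH_{n-1}(X\times X)$.
\end{proposition}

\begin{proof}
On $P\times_FP$, let $\cO_1(-1)$ and $\cO_2(-1)$ be the two tautological line
subbundles of $\cE$. Put $\cQ=\cE/\cO_2(-1)$, and define
\[
\Theta=c_{k-1}\big(\cQ\otimes\cO_1(1)-\cO_1(1)\big)\cap[P\times_FP]
\in\CH_{n+1}(P\times_FP).
\]
Let $\Theta'=(i\times i)^!\Theta\in\CH_{n-1}(P_X\times_FP_X)$.

Over $F\setminus S$, the variety $P_X$ is the projective bundle $\bP(\ker s)$.
On this open part of $P_X\times_FP_X$, the section $s$ induces a surjection
$\cQ\to\cO$, whose kernel $\cQ'$ has rank $k-1$. The diagonal is the zero
scheme of the natural map $\cO_1(-1)\to\cQ'$. Hence $\Theta'$ agrees with the
class of the diagonal over $F\setminus S$.

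The complement of this open part is $P_S\times_SP_S$, which has pure dimension
$n-1$. By the localization sequence,
\begin{equation}\label{diagP}
\Delta_{P_X}=\Theta'+\sum_\mu\epsilon_\mu\,
[P_{S_\mu}\times_{S_\mu}P_{S_\mu}]
\end{equation}
for some numbers $\epsilon_\mu$, where the $S_\mu$ are the components of $S$.

To find $\epsilon_\mu$, let both sides act on a fibre $\Lambda\cong\bP^k$ of
$P_{S_\mu}\to S_\mu$. Write $\iota:P_X\to P$ for the inclusion. Then
$\Theta'_*[\Lambda]=\iota^*\Theta_*\iota_*[\Lambda]$. The class
$\Theta_*\iota_*[\Lambda]$ has dimension $k+1$ and is supported on $\Lambda$,
so it is zero. The normal bundle $N$ of $P_S$ in $P_X$ fits into the exact
sequence
\[
0\lra N\lra\pi^*\cE^\vee\lra\cO(1)\lra0 .
\]
Thus $c_k(N|_\Lambda)$ has degree $(-1)^k$. By the self-intersection formula,
\eqref{diagP} now gives $[\Lambda]=(-1)^k\epsilon_\mu[\Lambda]$. Hence
$\epsilon_\mu=(-1)^k$.

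Finally, push \eqref{diagP} forward to $X\times X$. We have
$\rho_*[P_X]=m[X]$, and Gysin maps commute with proper push-forward. The
formula follows, with $\Xi=(\rho\times\rho)_*\Theta$.
\end{proof}

Part (2) of the next statement is Otwinowska's theorem \cite{O} for a general
hyperplane section.

\begin{corollary}\label{similitude}
\begin{enumerate}
\item For $x,y\in H^{n-1}(X)^0$ we have
\[
\psi\varphi(x)=(-1)^km\,x,\qquad
\varphi(x)\cdot\varphi(y)=(-1)^km\;x\cdot y .
\]
\item For $l<k$, the cycle class map is injective on $\CH_l(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The correspondence $(i\times i)^*\Xi$ acts as $i^*\Xi_*i_*$. If $x$ is
primitive, then $i_*x=0$ by the Lefschetz hyperplane theorem. Proposition
\ref{diagonal} then gives the first formula in (1). The second follows because
$\psi$ and $\varphi$ are adjoint.

Let $\gamma\in\CH_l(X)$ be homologically trivial, with $l<k$. Then
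$i_*\gamma=0$ by Lemma \ref{chowY}. The action of $\Gamma_S$ on $\gamma$
factors through $\CH_{l-k}(S)=0$. Hence $m\gamma=0$.
\end{proof}

\begin{remark}\label{optimal}
Let $d\geq3$. By (1), the nonzero Hodge structure $H^{n-1}(X)^0$ has level at
most $n-1-2k$. So $k\leq\lfloor n/d\rfloor$. This shows that the bound in
Theorem \ref{cover} cannot be improved.
\end{remark}

\section{The main Theorem}

From now on $n\geq3$ and $d\geq3$. Let $X\subset\bP^n$ be a smooth hypersurface
of degree $d$, and let $1\leq k\leq n/d$. For a cycle $\Sigma$ of dimension
$n-1-2k$ on $F_k(X)$, let $\Gamma_\Sigma$ be the cycle of pairs of points of
$X$ lying on a plane of $\Sigma$, defined as $\Gamma_S$ was above. Consider
two conditions on $X$.
\begin{itemize}
\item[$(A_k)$] For some cycle $\Sigma$ with rational coefficients,
$\Gamma_\Sigma$ acts as the identity on $H^{n-1}(X)^0$.
\item[$(B_k)$] The cycle class map is injective on $\CH_l(X)$ for $l<k$.
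\end{itemize}
Since $2l<n-1$ for $l<k$, condition $(B_k)$ says that these groups are equal
to $\bQ$. The next lemma is standard.

\begin{lemma}\label{closed}
In an algebraic family of smooth hypersurfaces, each of the conditions $(A_k)$
and $(B_k)$ defines a countable union of Zariski closed subsets of the base.
\end{lemma}

\begin{proof}
Write $\Sigma=(\Sigma_+-\Sigma_-)/M$, with $\Sigma_\pm$ effective and $M$ a
positive integer. These data are parametrized by countably many irreducible
varieties, projective over the base, which come from the relative Chow
varieties of the relative Fano scheme. On each of them, the cohomology class of
$\Gamma_\Sigma$ is locally constant. So the condition in $(A_k)$ holds at all
of its points or at none. This proves the assertion for $(A_k)$.

By the generalized Bloch--Srinivas theorem of Paranjape and Laterveer
\cite[Theorem 10.29]{V4}, condition $(B_k)$ implies a relation
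\begin{equation}\label{BS}
\Delta_X=\sum_\mu C_\mu\times C'_\mu+Z
\qquad\text{in }\CH_{n-1}(X\times X).
\end{equation}
Here $C_\mu$ and $C'_\mu$ are cycles on $X$, and $Z$ is supported on
$W\times X$ for a closed subset $W$ of pure codimension $k$. Conversely,
\eqref{BS} implies $(B_k)$. Indeed, the products kill homologically trivial
cycles, and a cycle of dimension less than $k$ can be moved off $W$.

The data on the right of \eqref{BS} are again parametrized by countably many
varieties which are projective over the base. On each of them, the locus where
the rational equivalence \eqref{BS} holds is a countable union of closed
subsets \cite[Section 3.1]{V5}. This proves the assertion for $(B_k)$.
\end{proof}

\begin{theorem}\label{general}
Let $X\subset\bP^n$ be a smooth hypersurface of degree $d$ whose equation has
border rank at most $R$, where $R\geq n+3$. Put
\[
k=\Big\lfloor\frac{R-3}{d}\Big\rfloor-(R-n-3).
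\]
If $k\geq1$, then $X$ satisfies $(A_k)$ and $(B_k)$.
\end{theorem}

\begin{proof}
Note that $k\leq n/d$. Let $Y$ be a general $n$-dimensional linear section of
the Fermat hypersurface in $\bP^{R-1}$. It is smooth, and it has codimension
$R-n-3$ in a hyperplane section $Y'$. By Theorem \ref{cover}, every point of
$Y'$ lies on a linear subspace of $Y'$ of dimension $\lfloor(R-3)/d\rfloor$.
Hence $Y$ is covered by $k$-planes.

By Corollary \ref{similitude}, a general hyperplane section of $Y$ satisfies
$(B_k)$. It also satisfies $(A_k)$, with $\Sigma$ the image of $(-1)^k[S]/m$.
By Lemma \ref{closed}, both conditions then hold for every smooth section of
the Fermat hypersurface by an $n$-plane. Indeed, the sections obtained so far
are not contained in a countable union of proper closed subsets of the
Grassmannian.

The smooth sections by $n$-planes are the smooth hypersurfaces of the form
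$l_1^d+\cdots+l_R^d=0$. Their equations contain a dense open subset of the
irreducible variety of smooth forms of border rank at most $R$. A second
application of Lemma \ref{closed} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with $R=n+3$, so that $k=c$.

Let $\Sigma$ be as in $(A_c)$, and let $S$ be the disjoint union of
desingularizations of its components. The action of $\Gamma_\Sigma$ factors
through $\psi$, so the image of $\psi$ contains $H^{n-1}(X)^0$. This image is
supported on the union of the planes parametrized by $S$, which has dimension
at most $n-1-c$. The remaining class $h^{(n-1)/2}$, present when $n$ is odd, is
supported in codimension $(n-1)/2\geq c$. This proves (1).

The first half of (2) is $(B_c)$. For the second half, use \eqref{BS} with
$k=c$. Let $\tau:\widetilde W\to X$ be a desingularization of $W$, and lift $Z$
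to a cycle $\widetilde Z$ on $\widetilde W\times X$. If $\gamma\in\CH^j(X)$ is
homologically trivial, then $\gamma=\tau_*\widetilde Z^*\gamma$. The cycle
$\widetilde Z^*\gamma$ is homologically trivial and has codimension $j-c$. It
is therefore zero when $j\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ghc}]
Outside degree $n-1$, the cohomology of $X$ is spanned by powers of $h$. The
whole of $H^{n-1}(X)$ is supported in codimension $c$: this is Theorem
\ref{main} if $c\geq1$, and it is trivial if $c=0$. That settles the case of
cubic surfaces. In all other cases $n-1-2c>0$, so $H^{n-1}(X)^0$ has more than
one Hodge type.

We may regard $X$ as a very general hyperplane section of a smooth hypersurface
$Y$. Its vanishing cohomology is $H^{n-1}(X)^0$, and the monodromy of the
hyperplane sections of $Y$ acts absolutely irreducibly on it. The monodromy
group is infinite. Otherwise it would preserve the Hodge decomposition, by the
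theorem of the fixed part, and there would be only one Hodge type. By
\cite[4.4]{D2}, the monodromy group is then Zariski dense in the symplectic or
orthogonal group of $H^{n-1}(X)^0$.

Since $X$ is very general, a subgroup of finite index preserves every Hodge
substructure \cite[7.5]{D1}. Hence the Hodge structure $H^{n-1}(X)^0$ is simple.

Now let $V\subset H^{n-1}(X)$ be a nonzero Hodge substructure of level at most
$n-1-2p$. If its projection to $H^{n-1}(X)^0$ is zero, then $V$ is spanned by
$h^{(n-1)/2}$ and there is nothing to prove. Otherwise the projection is onto,
and comparing levels gives $p\leq c$. So $V$ is supported in codimension $p$.
\end{proof}

\begin{remark}\label{limit}
A sum of $R=n+1+r$ powers defines a linear section of codimension $r$ of the
Fermat hypersurface. To treat it as above, one needs $r-1$ linear equations in
place of the single vector $b$. With $k=c$, the system \eqref{system} then has
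$c(d+r-1)$ equations. It has $R+c-3$ unknowns modulo the automorphisms of
$\bP^1$. There are at least as many unknowns as equations exactly when
\[
n\geq dc+(c-1)(r-2).
\]
In the critical case $n=dc$ with $c\geq2$, this forces $r\leq2$. Sums of $n+4$
powers therefore require a different supply of cycles.
\end{remark}

\begin{thebibliography}{ELV}

\bibitem[CG]{CG} C. H. Clemens and P. A. Griffiths, \emph{The intermediate
Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\bibitem[D1]{D1} P. Deligne, \emph{La conjecture de Weil pour les surfaces
K3}, Invent. Math. 15 (1972), 206--226.

\bibitem[D2]{D2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES 52 (1980), 137--252.

\bibitem[ELV]{ELV} H. Esnault, M. Levine and E. Viehweg, \emph{Chow groups of
projective varieties of very small degree}, Duke Math. J. 87 (1997), 29--58.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, second edition, Springer,
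1998.

\bibitem[G]{G} A. Grothendieck, \emph{Hodge's general conjecture is false for
trivial reasons}, Topology 8 (1969), 299--303.

\bibitem[I]{I} E. Izadi, \emph{A Prym construction for the cohomology of a
cubic hypersurface}, Proc. London Math. Soc. 79 (1999), 535--568.

\bibitem[L]{L} J. D. Lewis, \emph{Cylinder homomorphisms and Chow groups},
Math. Nachr. 160 (1993), 205--221.

\bibitem[O]{O} A. Otwinowska, \emph{Remarques sur les groupes de Chow des
hypersurfaces de petit degr\'e}, C. R. Acad. Sci. Paris 329 (1999), 51--56.

\bibitem[P]{P} K. H. Paranjape, \emph{Cohomological and cycle-theoretic
connectivity}, Ann. of Math. 139 (1994), 641--660.

\bibitem[T]{T} T. Terasoma, \emph{Complete intersections of hypersurfaces: the
Fermat case and the quadric case}, Japan. J. Math. 14 (1988), 309--384.

\bibitem[V1]{V1} C. Voisin, \emph{Sur les groupes de Chow de certaines
hypersurfaces}, C. R. Acad. Sci. Paris 322 (1996), 73--76.

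\bibitem[V2]{V2} C. Voisin, \emph{Coniveau 2 complete intersections and
effective cones}, Geom. Funct. Anal. 19 (2010), 1494--1513.

\bibitem[V3]{V3} C. Voisin, \emph{The generalized Hodge and Bloch conjectures
are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm.
Sup\'er. 46 (2013), 449--475.

\bibitem[V4]{V4} C. Voisin, \emph{Hodge theory and complex algebraic geometry
II}, Cambridge University Press, 2003.

\bibitem[V5]{V5} C. Voisin, \emph{Chow rings, decomposition of the diagonal,
and the topology of families}, Annals of Mathematics Studies 187, Princeton
University Press, 2014.

\end{thebibliography}

\end{document}
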